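\documentclass{amsart}
\usepackage{esint,amssymb,mathtools}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\R{\mathbb{R}}
\newcommand\G{\mathcal{G}}
\newcommand\Sol{\mathcal{S}}
\newcommand\Pent{\mathcal{P}}
\newcommand\Bes{\dot{\mathcal B}}
\newcommand\one{\mathbf{1}}
\newcommand\av[1]{\langle #1\rangle}

\title[Besov data and capacity density]{The Dirichlet problem with Besov boundary data: a necessary and sufficient condition on the domain}
\author{Claude}
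\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J70, 46E35}
\keywords{Dirichlet problem, Besov spaces, capacity density, weak local John condition}

\begin{document}

\begin{abstract}
For real operators that are elliptic with respect to the weight $\dist(\cdot,\partial\Omega)^{d+1-n}$, we show that the Poisson--Dirichlet problem with Besov data is well posed in a pentagon of exponents if and only if the open set $\Omega\subset\R^n$ satisfies a capacity density condition. Neither Ahlfors regularity nor connectivity is needed. For $d$-Ahlfors regular boundaries with $d>n-1$, we prove the conjecture of Barton, Mayboroda and Pacati that the weak local John condition suffices for well posedness with almost everywhere traces. For that formulation, we show that the condition can be dropped exactly when $d\le n-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

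This paper concerns the boundary value problem
\begin{equation}\label{eqn:problem}
\left\{\begin{aligned}
Lu:=-\Div(A\nabla u)&=-\Div(wH)&&\text{in }\Omega,\\
u&=f&&\text{on }\Gamma:=\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subsetneq\R^n$, $n\ge2$, is any nonempty open set, $d$ is any real number, and
\[
\delta(x)=\dist(x,\Gamma),\qquad w=\delta^{d+1-n},\qquad B_x=B(x,\delta(x)/2).
\]
The matrix $A$ is real, measurable and possibly nonsymmetric, and for some $\Lambda\ge1$,
\begin{equation}\label{eqn:elliptic}
A(x)\zeta\cdot\zeta\ge\Lambda^{-1}w(x)|\zeta|^2,\qquad |A(x)|\le\Lambda w(x)
\qquad(x\in\Omega,\ \zeta\in\R^n).
\end{equation}
The uniformly elliptic case is $d=n-1$. We ask which sets $\Omega$ admit a well posedness theory for data $f$ of fractional smoothness.

In Lipschitz domains such a theory was developed in \cite{JK95} for the Laplacian, and in \cite{MMS10,BM16} for certain variable coefficients. Energy solutions outside lower dimensional sets were constructed in \cite{DFM21}. The closest predecessor of our work is the theorem of Barton, Mayboroda and Pacati \cite{BMPb}, which builds on \cite{BMPa}. They allow all coefficients satisfying \eqref{eqn:elliptic}, and solve \eqref{eqn:problem} for $f\in\dot B^{s,p}_p(\Gamma)$ with $(s,1/p)$ in a pentagon. They assume that $0<d<n$, that $\Gamma$ is $d$-Ahlfors regular, and that $\Omega$ is connected with unbounded complement. They also assume the weak local John condition if $d=n-1$, and corkscrews and Harnack chains if $d>n-1$. They conjecture that the weak local John condition is enough in the last case as well.

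Without Ahlfors regularity, parts of the uniformly elliptic theory are known. The H\"older problem ($p=\infty$) is solved under the classical capacity density condition in \cite{CHMPZ}, where the necessity of that condition is also treated; see also \cite{Aik02}. For the Laplacian with $f=0$ and $1<p<\infty$, Seo \cite{Seo} proves weighted estimates in domains with a Hardy inequality. For related work on weighted equations see \cite{Har}, and \cite{Man} for $L^p$ data without Harnack chains. Those papers assume Sobolev or Poincar\'e inequalities for the weight across the boundary. Our weight need not even be integrable near $\Gamma$.

We shall replace all of the geometric hypotheses of \cite{BMPb} by the following one.

\begin{defn}\label{dfn:CD}
We say that $\Omega$ satisfies the \emph{capacity density condition} $(\mathrm{CD}_d)$ if there are $K\ge1$ and $c>0$ such that
\[
\int_{B(x,K\delta(x))\cap\Omega}|\nabla\phi|^2w\ge c\,\delta(x)^{d-1}
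\]
whenever $x\in\Omega$, $\phi\in C_c^\infty(\Omega)$, and $\phi\ge1$ on $B_x$.
\end{defn}

For $d=n-1$ this is a form of the classical capacity density condition; see \cite{KLT}.

For $s\in\R$, $0<p,q\le\infty$ and $1\le\beta<\infty$, we measure $H$ and $\nabla u$ by
\[
\|F\|_{L^{p,q}_{\beta,s}}=\biggl(\sum_{k\in\mathbb Z}\biggl(\int_{\{2^k\le\delta<2^{k+1}\}}
\Bigl(\fint_{B_x}|F|^\beta\Bigr)^{p/\beta}\delta(x)^{d-n+p-ps}\,dx\biggr)^{q/p}\biggr)^{1/q},
\]
with suprema if $p$ or $q$ is infinite. The case $q=p$ is the norm used in \cite{BMPb}.

Fix a doubling measure $\sigma$ with support $\Gamma$; every closed set carries one \cite{LS98}. The data lie in the Besov space $\Bes^{s,p}_q$ of Definition~\ref{dfn:Besov}. We write
\[
\bar f(x)=\fint_{B(x,2\delta(x))\cap\Gamma}f\,d\sigma\qquad(x\in\Omega).
\]
We say that $u=f$ \emph{quasi-everywhere} if $u$ converges nontangentially to $f$ outside a set of Hausdorff dimension at most $d-sp$; see Definition~\ref{dfn:qe}.

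\begin{defn}\label{dfn:WP}
The problem \eqref{eqn:problem} is \emph{well posed} for $(s,p,q,\beta)$ if the following holds. For all $f\in\Bes^{s,p}_q$ and $H\in L^{p,q}_{\beta,s}$ there is exactly one weak solution $u\in W^{1,\beta}_{loc}(\Omega)$ with $\nabla u\in L^{p,q}_{\beta,s}$ and $u=f$ quasi-everywhere, and it satisfies
\begin{equation}\label{eqn:estimate}
\|\nabla u\|_{L^{p,q}_{\beta,s}}+\|(u-\bar f)/\delta\|_{L^{p,q}_{\beta,s}}
\le C\|f\|_{\Bes^{s,p}_q}+C\|H\|_{L^{p,q}_{\beta,s}}.
\end{equation}
\end{defn}

Let $D\in(0,n]$ bound the dimension of $\Gamma$ in the sense of \eqref{eqn:count} below. One may always take $D=n$, and we take $D=d$ when $\Gamma$ is $d$-Ahlfors regular. For $\alpha,\alpha^*>0$, let $\Pent(\alpha,\alpha^*)$ be the pentagon of points $(s,1/p)$ such that
\begin{equation}\label{eqn:pentagon}
\begin{aligned}
\frac{1-\alpha^*}{p}&<s<\alpha+\frac{1-\alpha}{p}&&\text{if }1\le p\le\infty,\\
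1-\alpha^*+d\Bigl(\frac1p-1\Bigr)&<s<1+(d-D)\Bigl(\frac1p-1\Bigr)&&\text{if }0<p<1.
\end{aligned}
\end{equation}
For $D=d$ it is the pentagon of \cite{BMPb}. The Meyers exponents $p^-<2<p^+$ and the boundary H\"older exponents are defined in Section~\ref{sec:elliptic}. Our main result is the following characterization.

\begin{thm}\label{thm:main}
Let $\Omega\subsetneq\R^n$ be a nonempty open set and let $d\in\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ satisfies $(\mathrm{CD}_d)$.
\item[(b)] For every $A$ satisfying \eqref{eqn:elliptic}, the operators $L$ and $L^*$ have positive boundary H\"older exponents. For any such exponents $\alpha$ and $\alpha^*$, the problem \eqref{eqn:problem} is well posed whenever
\[
(s,1/p)\in\Pent(\alpha,\alpha^*),\qquad 0<q\le\infty,\qquad p^-<\beta<p^+.
\]
\item[(c)] For some $A$ satisfying \eqref{eqn:elliptic} and some $a>0$, the problem with $f=0$ is well posed for $(s,p,p,2)$ whenever $(s,1/p)\in\Pent(a,a)$ and $1<p<\infty$.
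\end{enumerate}
If $d<1$, then every $\Omega$ satisfies these conditions, and $1-d$ is a boundary H\"older exponent of both $L$ and $L^*$.
\end{thm}

When $d<n$, Proposition~\ref{prp:content} shows that (a) holds as soon as the complement of $\Omega$ is uniformly of dimension greater than $d-1$. Thus the theorem applies to all uniformly elliptic operators in any proper simply connected plane domain, for instance to the Laplacian in the von Koch snowflake.

In \cite{BMPb} the boundary condition is that $\Tr u=f$ holds $\sigma$-almost everywhere, where $\sigma=\mathcal H^d|_\Gamma$ and
\[
\Tr u(\xi)=U\quad\text{means}\quad\lim_{r\to0}r^{-n}\int_{B(\xi,r)\cap\Omega}|u-U|=0.
\]
Our second theorem treats this formulation. Part (ii) proves the conjecture mentioned above, and removes the weak local John condition when $d=n-1$.

\begin{thm}\label{thm:Ahlfors}
Let $0<d<n$, let $\Gamma$ be $d$-Ahlfors regular with $\sigma=\mathcal H^d|_\Gamma$, and let $\R^n\setminus\Omega$ be unbounded. Then $(\mathrm{CD}_d)$ holds. Let $(s,p,q,\beta)$ be as in Theorem~\ref{thm:main}\textup{(b)}, with $\alpha,\alpha^*\le1$.
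\begin{enumerate}
\item[(i)] The solution $u$ satisfies $\Tr u=f$ $\sigma$-almost everywhere.
\item[(ii)] If $d\le n-1$, or if $\Omega$ satisfies the weak local John condition, then $u$ is the only solution with $\nabla u\in L^{p,q}_{\beta,s}$ and $\Tr u=f$ $\sigma$-almost everywhere.
\item[(iii)] For each $d\in(n-1,n)$ there is such a set $\Omega$, which is moreover connected, where the uniqueness in \textup{(ii)} fails for every $A$ and all of these parameters.
\end{enumerate}
\end{thm}

The extrapolation theorem of \cite{BMPb} also holds without connectivity. For $\phi\in C_c^\infty(\R^n)$, let $P\phi$ be the solution of $Lv=0$ with boundary values $\phi$; see \eqref{eqn:P}. Given $1<q_0<\infty$, we say that $L$ satisfies $(D_{q_0})$ if, for some $a>0$,
\[
\|N(P\phi)\|_{L^{q_0}(\sigma)}\le C\|\phi\|_{L^{q_0}(\sigma)},\qquad
Nv(\xi)=\sup_{|x-\xi|<(1+a)\delta(x)}|v(x)|.
\]

\begin{thm}\label{thm:Lq}
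Let $\Omega$, $\alpha$, $\alpha^*$ be as in Theorem~\ref{thm:Ahlfors}. To the part of $\Pent(\alpha,\alpha^*)$ with $p\ge1$, add the point $(0,1/q_0)$ if $L$ satisfies $(D_{q_0})$, and the point $(1,1-1/q_0^*)$ if $L^*$ satisfies $(D_{q_0^*})$. Then well posedness and Theorem~\ref{thm:Ahlfors}\textup{(i)--(ii)} hold for $(s,1/p)$ in the interior of the convex hull of the resulting set, for all $0<q\le\infty$ and $p^-<\beta<p^+$.

Moreover, under the respective hypotheses, $1-d+d/q_0$ is a boundary H\"older exponent of $L^*$ and $1-d+d/q_0^*$ is one of $L$, provided that they are positive.
\end{thm}

By Remark~\ref{rmk:compare}, these results contain both main theorems of \cite{BMPb}. The sharpness that we prove concerns the class of domains, and its proof uses both terms on the left of \eqref{eqn:estimate}. We do not claim that the pentagon is the largest range for each individual operator.

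The existence proof works with the matrix of averages of Green potentials over Whitney cubes. Boundary H\"older decay bounds the row and column sums of this matrix over each generation of cubes, and those sums produce the pentagon. This is a discrete relative of Ancona's construction of strong barriers \cite{Anc86} and of the use of superharmonic weights in \cite{Seo}. For uniqueness we cannot rely on chains of cubes leading to the boundary. Instead we dominate the matrix by elliptic measure, and show that elliptic measure ignores the exceptional sets.

\subsection{Outline of the paper}
Section~\ref{sec:dfn} fixes the function spaces and records interior estimates. Section~\ref{sec:ext} treats extensions and boundary values. In Section~\ref{sec:CD} we derive Hardy's inequality and boundary H\"older decay from $(\mathrm{CD}_d)$. Sections~\ref{sec:Poisson} and~\ref{sec:unique} establish existence and uniqueness. The three theorems are proved in Section~\ref{sec:proofs}.

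\section{Definitions and Preliminaries}\label{sec:dfn}

Unless stated otherwise, Lebesgue integrals are taken over the part of the indicated set that lies in $\Omega$. Constants implicit in $\lesssim$ and $\approx$ may depend on $\Omega$, $\sigma$, $A$ and the exponents, but not on the functions, points, cubes or scales involved. We put $\Delta(\xi,r)=\Gamma\cap B(\xi,r)$.

\subsection{Whitney cubes and weighted averaged spaces}
Let $\G$ be the family of maximal dyadic cubes $Q\subset\Omega$ with $\dist(Q,\Gamma)\ge4\diam Q$, and let $\G_k$ consist of those with side $\ell(Q)=2^k$. Write $x_Q$ for the center of $Q$, and $\xi_Q$ for a point of $\Gamma$ nearest to $x_Q$. Two cubes are \emph{neighbors} if their closures meet. Neighbors have comparable sizes, and the open cube $\frac32Q$ is covered by the neighbors of $Q$. If $x\in Q$, then $\delta(x)\approx\ell(Q)$, $\frac32Q\subset B_x$, and $B_x$ meets boundedly many cubes, all of size comparable to $\ell(Q)$.

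The number $D\in(0,n]$ is chosen so that
\begin{equation}\label{eqn:count}
\#\{Q\in\G_k:Q\cap B(x,t)\ne\emptyset\}\lesssim(t/2^k)^D\qquad(x\in\R^n,\ t\ge2^k).
\end{equation}
Set
\[
\av F_{Q,\beta}=\Bigl(\fint_Q|F|^\beta\Bigr)^{1/\beta},\qquad
[u]_{Q,\beta}=\av u_{Q,\beta}+\ell(Q)\av{\nabla u}_{Q,\beta}.
\]
For sequences indexed by $\G$, let
$\|a\|_{\ell^{p,q}_s}=\bigl\|\bigl(2^{k(d/p-s)}\|a\|_{\ell^p(\G_k)}\bigr)_k\bigr\|_{\ell^q}$.
The properties above give
\begin{equation}\label{eqn:discrete}
\|F\|_{L^{p,q}_{\beta,s}}\approx\bigl\|(\ell(Q)\av F_{Q,\beta})_Q\bigr\|_{\ell^{p,q}_s}.
\end{equation}

Given a nonnegative matrix $T=(T(R,Q))_{R,Q\in\G}$, let $T_{jk}$ be its block with $R\in\G_j$ and $Q\in\G_k$, and put
\[
m_{jk}(T;s,p)=2^{(j-k)(d/p-s)}\|T_{jk}\|_{\ell^p\to\ell^p}.
\]
The matrix $T$ is bounded on $\ell^{p,q}_s$ for every $q\in(0,\infty]$ provided that
\begin{equation}\label{eqn:blocks}
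m_{jk}(T;s,p)\lesssim2^{-\varepsilon|j-k|}\quad\text{for some }\varepsilon>0.
\end{equation}
Indeed, one sums over the diagonals $j-k=\text{const}$, using that the power $\min(1,p,q)$ of the quasinorm is subadditive. In particular the neighbor matrix $J$, with $J(R,Q)=1$ for neighbors and $0$ otherwise, is bounded on all of these spaces.

\subsection{Geometry and elliptic estimates}\label{sec:elliptic}
The set $\Gamma$ is \emph{$d$-Ahlfors regular} if $\mathcal H^d(\Delta(\xi,r))\approx r^d$ for $\xi\in\Gamma$ and $0<r\le\diam\Gamma$. Then \eqref{eqn:count} holds with $D=d$. In this situation $\Omega$ satisfies the \emph{weak local John condition} if every $x\in\Omega$ has a Borel set $F\subset\Gamma\cap B(x,C\delta(x))$, with $C\ge2$ and $\mathcal H^d(F)\ge c\,\mathcal H^d(\Gamma\cap B(x,C\delta(x)))$, whose points can each be joined to $x$ in $\Omega$ by a path $\zeta$ with $\delta(\zeta(t))\ge ct$. Here $t$ is arc length measured from the boundary point. We note that
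\begin{equation}\label{eqn:diam}
\Omega\subset\overline B(\xi,\diam\Gamma)\text{ for all }\xi\in\Gamma,\quad\text{if }\R^n\setminus\Omega\text{ is unbounded},
\end{equation}
because the exterior of this ball is connected and misses $\Gamma$.

On each $\frac32Q$, a constant multiple of $L$ is uniformly elliptic. So the interior estimates of Caccioppoli, De Giorgi and Harnack are available \cite[Chapter~8]{GT}. By Meyers's theorem \cite{Mey63}, there is $p^+_L\in(2,\infty]$ such that $W^{1,2}_{loc}$ solutions of $Lu=-\Div(wH)$ satisfy
\begin{equation}\label{eqn:Meyers}
\av{\nabla u}_{Q,\beta}\lesssim\av{\nabla u}_{\frac54Q,2}+\av H_{\frac54Q,\beta}\qquad(2\le\beta<p_L^+),
\end{equation}
together with the corresponding estimate on smaller balls. As in \cite{BMPb}, we put $p^+=p^+_L$ and $p^-=(p^+_{L^*})'$, where $L^*=-\Div A^T\nabla$. If $Lu=0$ in $\frac32Q$, it follows that
\begin{equation}\label{eqn:interior}
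\sup_Q|u|+[u]_{Q,\beta}\lesssim\av u_{\frac32Q,1}\qquad(1\le\beta<p_L^+).
\end{equation}
For $\beta=2$ this also holds for nonnegative subsolutions. The next lemma is a standard duality argument.

\begin{lem}\label{lem:veryweak}
If $\beta>p^-$, $u\in W^{1,\beta}_{loc}(\Omega)$ and $Lu=0$, then $u\in W^{1,2}_{loc}(\Omega)$.
\end{lem}

\begin{proof}
Suppose that $\beta<2$, and let $1/\gamma=\max(1/2,1/\beta-1/n)$. Take balls $B'\Subset B\Subset\Omega$, a function $\eta\in C_c^\infty(B')$, and a field $\Phi\in C_c^\infty(B)$. Let $z\in W^{1,2}_0(B)$ solve $L^*z=-\Div\Phi$. Meyers's estimate gives $z\in W^{1,\beta'}(B')$ and $\|z\|_{W^{1,\gamma'}(B')}\le C\|\Phi\|_{L^{\gamma'}}$. Testing the two equations with $\eta u$ and $\eta z$ yields
\[
\int\Phi\cdot\nabla(\eta u)=\int uA\nabla\eta\cdot\nabla z-\int zA\nabla u\cdot\nabla\eta.
\]
On $B'$ we have $W^{1,\beta}\subset L^\gamma$ and $W^{1,\gamma'}\subset L^{\beta'}$. So the right side is at most $C\|\Phi\|_{L^{\gamma'}}$, with $C$ independent of $\Phi$. Hence $u\in W^{1,\gamma}_{loc}$. Finitely many repetitions reach the exponent~$2$.
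\end{proof}

Our energy space is the Hilbert space
\[
W_0=\Bigl\{v\in W^{1,2}_{loc}(\Omega):\int(|\nabla v|^2+v^2\delta^{-2})w<\infty\Bigr\}.
\]
It is stable under composition with Lipschitz functions vanishing at $0$, and under multiplication by Lipschitz functions of bounded support. Fix $\xi_0\in\Gamma$ and put
\begin{equation}\label{eqn:cutoff}
\chi_\tau=\min(1,(\delta/\tau-1)_+),\qquad\eta_t(x)=\min(1,(2-|x-\xi_0|/t)_+).
\end{equation}
The product $\chi_\tau\eta_t$ has compact support in $\Omega$ and gradient at most $4/\delta$. It equals $1$ on any given compact set when $\tau$ is small and $t$ is large. It follows that $C_c^\infty(\Omega)$ is dense in $W_0$.

\begin{defn}\label{dfn:exponent}
A number $\alpha>0$ is a \emph{boundary H\"older exponent} of $L$ if
\[
v(x)\lesssim(|x-\xi|/r)^\alpha\qquad(x\in\Omega\cap B(\xi,r))
\]
whenever $\xi\in\Gamma$, $r>0$, and $v\in W_0$ satisfies $0\le v\le1$ and $Lv=0$ in $\Omega\cap B(\xi,r)$.
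\end{defn}

\subsection{Besov spaces on closed sets}
Besov spaces on closed sets with a doubling measure go back to Jonsson \cite{Jon94}. We use a definition by mean oscillations. Write $\osc(f,\Delta)=\fint_\Delta|f-\fint_\Delta f\,d\sigma|\,d\sigma$. For each integer $k$ with $2^k\le\diam\Gamma$, let $\mathcal N_k$ be a maximal $2^k$-separated subset of $\Gamma$.

\begin{defn}\label{dfn:Besov}
The space $\Bes^{s,p}_q$ consists of all $f\in L^1_{loc}(\sigma)$ for which
\[
\|f\|_{\Bes^{s,p}_q}=\biggl(\sum_{2^k\le\diam\Gamma}2^{kq(d/p-s)}
\Bigl(\sum_{\xi\in\mathcal N_k}\osc\bigl(f,\Delta(\xi,2^{k+2})\bigr)^p\Bigr)^{q/p}\biggr)^{1/q}
\]
is finite, with suprema if $p$ or $q$ is infinite.
\end{defn}

\begin{defn}\label{dfn:qe}
A function $u$ has \emph{nontangential limit} $U$ at $\xi\in\Gamma$ if, for each $M$,
\[
\lim_{r\to0}\ \sup\Bigl\{\fint_{B_x}|u-U|:x\in\Omega,\ |x-\xi|<\min(r,M\delta(x))\Bigr\}=0,
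\]
where $\sup\emptyset=0$. A subset of $\Gamma$ is \emph{negligible} if its Hausdorff dimension is at most $d-sp$. If $sp>d$ or $p=\infty$, only the empty set is negligible. We say that $u=f$ \emph{quasi-everywhere} if, for $\xi$ outside a negligible set, $f^*(\xi)=\lim_{r\to0}\fint_{\Delta(\xi,r)}f\,d\sigma$ exists and $u$ has nontangential limit $f^*(\xi)$ at $\xi$.
\end{defn}

For a $d$-Ahlfors regular set, the space $\dot B^{s,p}_p(\Gamma)$ of \cite{BMPb} is defined as follows. For $p\ge1$ its norm is $(\iint|f(y)-f(z)|^p|y-z|^{-d-sp}\,d\sigma\,d\sigma)^{1/p}$, or the H\"older seminorm if $p=\infty$. For $p<1$ it consists of the sums $\sum\lambda_ib_i$ with $(\lambda_i)\in\ell^p$, which converge in $L^1_{loc}$ modulo constants. Here, after a change of normalization, each $b_i$ is supported in some $\Delta(z_i,\varrho_i)$, is bounded by $\varrho_i^{s-d/p}$, and has Lipschitz constant at most $\varrho_i^{s-d/p-1}$. The quasinorm is the infimum of $\|(\lambda_i)\|_{\ell^p}$.

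\begin{lem}\label{lem:Besov}
Let $\Gamma$ be $d$-Ahlfors regular, $\sigma=\mathcal H^d|_\Gamma$, $0<s<1$ and $p>d/(d+s)$. Then $\|f\|_{\Bes^{s,p}_p}\lesssim\|f\|_{\dot B^{s,p}_p(\Gamma)}$.
\end{lem}

\begin{proof}
The case $p=\infty$ is immediate. For $1\le p<\infty$ and $\Delta=\Delta(\xi,2^{k+2})$ we have $\osc(f,\Delta)^p\lesssim2^{-2kd}\iint_{\Delta\times\Delta}|f(y)-f(z)|^p$. These balls have bounded overlap for each $k$, and $\sum_{2^{k+3}>|y-z|}2^{-k(d+sp)}\lesssim|y-z|^{-d-sp}$. This gives the claim.

For $p<1$ it suffices, by $p$-subadditivity, to treat a single $b_i=b$, of radius $\varrho$. If $2^k\le\varrho$, at most $C(\varrho/2^k)^d$ oscillations are nonzero, and each is at most $C\varrho^{s-d/p}2^k/\varrho$. If $2^k>\varrho$, at most $C$ are nonzero, and each is at most $C\varrho^{s-d/p}(\varrho/2^k)^d$. Thus
\[
\|b\|^p_{\Bes^{s,p}_p}\lesssim\sum_{2^k\le\varrho}(2^k/\varrho)^{p-sp}+\sum_{2^k>\varrho}(2^k/\varrho)^{d-sp-dp}\lesssim1.\qedhere
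\]
\end{proof}

\section{Extensions}\label{sec:ext}

Nothing in this section uses $(\mathrm{CD}_d)$.

\subsection{The extension operator}
We use the Whitney extension, as in \cite{DFM21,BMPb}. Let $\{\varphi_Q\}$ be a smooth partition of unity on $\Omega$ with $\supp\varphi_Q\subset\frac32Q$ and $|\nabla\varphi_Q|\lesssim1/\ell(Q)$. Put $Ef=\sum_Q\bar f(x_Q)\varphi_Q$.

\begin{lem}\label{lem:ext}
For all $s$, $p$, $q$ and $\beta$, we have
$\|\nabla Ef\|_{L^{p,q}_{\beta,s}}+\|(Ef-\bar f)/\delta\|_{L^{p,q}_{\beta,s}}\lesssim\|f\|_{\Bes^{s,p}_q}$.
\end{lem}

\begin{proof}
Let $R\in\G$ and $x\in R\cap\frac32Q$. The sets over which $\bar f(x)$ and $\bar f(x_Q)$ are averaged lie in $\Delta(\xi_R,C\ell(R))$. By doubling, their measures are comparable to the measure of that ball. Since $\sum\varphi_Q=1$ and $\sum\nabla\varphi_Q=0$,
\[
\sup_R\bigl(|Ef-\bar f|+\ell(R)|\nabla Ef|\bigr)\lesssim\osc\bigl(f,\Delta(\xi_R,C\ell(R))\bigr).
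\]
If $\ell(R)>C\diam\Gamma$, all the averages are over $\Gamma$, and the left side vanishes. Otherwise the ball on the right lies in some $\Delta(\xi,2^{k+2})$ with $\xi\in\mathcal N_k$ and $2^k\approx\ell(R)$. Each pair $(k,\xi)$ arises from boundedly many $R$. Now use \eqref{eqn:discrete}.
\end{proof}

\subsection{Quasi-everywhere boundary values}

\begin{lem}\label{lem:qe}
Suppose that $p<\infty$ or $s>0$. If $f\in\Bes^{s,p}_q$ and $(u-\bar f)/\delta\in L^{p,q}_{1,s}$, then $u=f$ quasi-everywhere.
\end{lem}

\begin{proof}
We begin with a counting observation. For $k\le0$, let $\mathcal F_k$ be a family of balls of radius at most $C2^k$, with numbers $a_B\ge0$ such that $\|a\|_{\ell^p(\mathcal F_k)}\le C2^{k(s-d/p)}$. Then every $\xi\in\Gamma$ outside a negligible set has an $\varepsilon>0$ such that
\[
a_B\le2^{k\varepsilon}\quad\text{whenever $\xi\in B\in\mathcal F_k$ and $-k$ is large.}
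\]
This is clear for $p=\infty$. If $p<\infty$, at most $C2^{-k(d-sp+\varepsilon p)}$ balls of $\mathcal F_k$ have $a_B>2^{k\varepsilon}$. The points lying in such balls for infinitely many $k$ form a set of dimension at most $d-sp+\varepsilon p$, which is empty if this number is negative. The intersection of these sets over $\varepsilon>0$ is negligible.

Apply this first to the balls and oscillations in Definition~\ref{dfn:Besov}. Outside a negligible set, $\osc(f,\Delta(\xi,2^k))$ decays geometrically as $k\to-\infty$. So $f^*(\xi)$ exists, and $\fint_{\Delta(\xi,r)}|f-f^*(\xi)|\,d\sigma\to0$. By doubling, $\bar f$ has nontangential limit $f^*(\xi)$.

Next apply it, for each integer $M$, to the balls $B(x_Q,M\ell(Q))$ and the numbers $\av{u-\bar f}_{Q,1}$. A countable union of negligible sets is negligible. Hence $u-\bar f$ has nontangential limit $0$ outside a negligible set.
\end{proof}

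\subsection{Traces on Ahlfors regular boundaries}
In this subsection $\Omega$ and $\sigma$ are as in Theorem~\ref{thm:Ahlfors}, and
\begin{equation}\label{eqn:srange}
s>d(1/p-1)_+.
\end{equation}
By \eqref{eqn:diam}, $\sigma(\Delta(\xi_Q,\ell(Q)))\approx\ell(Q)^d$ for all $Q\in\G$.

For $M\ge1$ and small $\varepsilon>0$, put
\[
(Ua)_R=\sum_{Q\cap B(x_R,M\ell(R))\ne\emptyset}\Bigl(\frac{\ell(Q)}{\ell(R)}\Bigr)^{d-\varepsilon}a_Q.
\]
With $\lambda=2^{j-k}$, the block $U_{jk}$ vanishes unless $\lambda\gtrsim1$. It has at most $C\lambda^d$ nonzero entries in each row, and at most $C$ in each column. Hence $m_{jk}(U;s,p)\lesssim\lambda^{\varepsilon-s+d(1/p-1)_+}$, and $U$ is bounded on $\ell^{p,q}_s$. Since $M$ is arbitrary, we see in particular that
\begin{equation}\label{eqn:localsum}
\sum_{Q\cap B\ne\emptyset}|a_Q|\,\ell(Q)^d<\infty\quad\text{for all $a\in\ell^{p,q}_s$ and all balls $B$.}
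\end{equation}

\begin{lem}\label{lem:ae}
If $f\in L^1_{loc}(\sigma)$ and $(u-\bar f)/\delta\in L^{p,q}_{1,s}$, then $u$ is integrable on bounded subsets of $\Omega$, and $\Tr u=f$ $\sigma$-almost everywhere.
\end{lem}

\begin{proof}
By \eqref{eqn:localsum}, $\nu=\one_\Omega|u-\bar f|\delta^{d-n}dx$ is a Radon measure on $\R^n$. It is singular with respect to $\sigma$. So for $\sigma$-almost every $\xi$,
\[
r^{-n}\int_{B(\xi,r)}|u-\bar f|\le r^{-d}\nu(B(\xi,r))\to0\quad\text{as }r\to0.
\]
If $z\in B(x,2\delta(x))$, then $\delta(x)^{-d}\lesssim|x-z|^{-d}$. Since $d<n$, Fubini's theorem gives
\[
r^{-n}\int_{B(\xi,r)}|\bar f-f(\xi)|\lesssim r^{-d}\int_{\Delta(\xi,3r)}|f-f(\xi)|\,d\sigma.
\]
This is finite, and it tends to zero at Lebesgue points of $f$.
\end{proof}

The converse is the only place where connectivity plays a role. The first case of its proof is in the spirit of \cite{SZ99}. The second is the usual chaining argument; compare the boundary Poincar\'e inequality of \cite{BMPa}.

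\begin{lem}\label{lem:aeHardy}
Suppose that $d\le n-1$, or that $\Omega$ satisfies the weak local John condition. If $\nabla u\in L^{p,q}_{1,s}$ and $\Tr u=0$ $\sigma$-almost everywhere, then $\|u/\delta\|_{L^{p,q}_{1,s}}\lesssim\|\nabla u\|_{L^{p,q}_{1,s}}$.
\end{lem}

\begin{proof}
Let $b_Q=\ell(Q)\av{\nabla u}_{Q,1}$ and $y=\min(|u|,m)$. It suffices to prove that $\fint_Ry\lesssim(Ub)_R$ for a suitable $M$, uniformly in $m>0$.

Suppose that $d\le n-1$, and let $B$ be a ball. By \eqref{eqn:localsum}, $\nabla y\in L^1(B\cap\Omega)$. For small $\tau$, Ahlfors regularity and Fubini's theorem give
\[
\int_By|\nabla\chi_\tau|\lesssim\tau^{n-1-d}\int_{\Gamma\cap2B}\Bigl(\tau^{-n}\int_{B(\xi,3\tau)}y\Bigr)d\sigma(\xi).
\]
This tends to $0$ with $\tau$, by dominated convergence. So the extension of $y$ by zero lies in $W^{1,1}_{loc}(\R^n)$, with gradient $\one_\Omega\nabla y$. Almost every $\xi\in\Gamma$ is a Lebesgue point of it, with value $0$. For such $\xi\in\Delta(\xi_R,\ell(R))$, telescoping Poincar\'e's inequality gives
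\[
\fint_Ry\lesssim\int_{B(\xi,C\ell(R))}|\nabla y(x)|\,|x-\xi|^{1-n}dx.
\]
For $x\in\Omega$ we have $|x-\xi|^{1-n}\le\delta(x)^{d+1-n-\varepsilon}|x-\xi|^{\varepsilon-d}$. The average of the last factor over $\xi\in\Delta(\xi_R,\ell(R))$ is at most $C\ell(R)^{\varepsilon-d}$. Averaging in $\xi$ therefore gives the claim.

Now suppose that the weak local John condition holds. Take the set $F$ associated with $x_R$, and let $\xi\in F$ satisfy $\Tr y(\xi)=0$. The cubes meeting the path from $\xi$ to $x_R$ satisfy $\dist(\xi,Q)\lesssim\ell(Q)\lesssim\ell(R)$. They include a chain of distinct, successively neighboring cubes that starts at $R$ and converges to $\xi$. The averages of $y$ tend to zero along this chain. By Poincar\'e's inequality,
\[
\fint_Ry\lesssim\sum_{Q:\ \dist(\xi,Q)\le C\ell(Q)\le C^2\ell(R)}b_Q.
\]
Each $Q$ occurs for a set of $\xi$ of measure at most $C\ell(Q)^d$, and $\sigma(F)\gtrsim\ell(R)^d$. Averaging over $F$ gives the claim.
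\end{proof}

\section{Capacity density and boundary H\"older continuity}\label{sec:CD}

We shall need Hardy's inequality
\begin{equation}\label{eqn:Hardy}
\int v^2\delta^{-2}w\lesssim\int|\nabla v|^2w\qquad(v\in W_0).
\end{equation}
Its connection with thickness of the complement is due to Ancona \cite{Anc86} and Lewis \cite{Lew88}. For distance weights see \cite{Leh14,Azz,ELV}. Proposition~\ref{prp:content} and Lemma~\ref{lem:Hardy} are variants of results in those papers, and we prove them in the form required here.

\subsection{Hardy inequalities}
The first lemma compensates for the possible nonintegrability of $w$ near $\Gamma$.

\begin{lem}\label{lem:local}
Assume \eqref{eqn:Hardy}. Let $S\subset\R^n$ be bounded, let $S_r$ be its open $r$-neighborhood, and let $m\ge1$. For $v\in W_0$, put $I=r^{-2}\int_{S_r}(\delta/r)^{2m}v^2w$. Then
\[
\int_Sv^2\delta^{-2}w\lesssim\int_{S_r}|\nabla v|^2w+I.
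\]
If $Lv=0$ or $L^*v=0$ in $\Omega\cap S_r$, then $\int_S(|\nabla v|^2+v^2\delta^{-2})w\lesssim I$.
\end{lem}

We always take $2m\ge n-1-d$. Then $I\lesssim r^{d-1}$ whenever $|v|\le1$ on $S_r$ and $S_r\subset B(\xi,Cr)$ for some $\xi\in\Gamma$.

\begin{proof}
Let $\psi=(1-2\dist(\cdot,S)/r)_+$ and $\eta=\psi^{m+1}$. Considering separately the points where $\delta\le\varepsilon r\psi$ and where $\delta>\varepsilon r\psi$, we find that
\[
|\nabla\eta|^2\le Cr^{-2}\psi^{2m}\le C\varepsilon^2\eta^2\delta^{-2}+C_\varepsilon r^{-2}(\delta/r)^{2m}\one_{S_r}.
\]
By \eqref{eqn:Hardy} for $\eta v$,
\[
\int\eta^2v^2\delta^{-2}w\lesssim\int\eta^2|\nabla v|^2w+\int|\nabla\eta|^2v^2w.
\]
For a solution, testing with $\eta^2v$ bounds the first term on the right by the second. In either case, choose $\varepsilon$ small and absorb.
\end{proof}

\begin{prp}\label{prp:content}
Let $d<n$, $\gamma\ge0$ and $\gamma>d-1$. Suppose that for each $x\in\Omega$ there is a probability measure $\nu$ on $B(x,2\delta(x))\setminus\Omega$ with $\nu(B(y,t))\lesssim(t/\delta(x))^\gamma$ for all $y$ and $t$. Then $(\mathrm{CD}_d)$ holds.

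In particular, it holds for every $\Omega$ if $d<1$, and it holds under the hypotheses of Theorem~\ref{thm:Ahlfors}.
\end{prp}

\begin{proof}
Decreasing $\gamma$, we may assume that $\gamma<n-1$. Let $\phi$ be Lipschitz with compact support in $\Omega$, and let $r=\delta(x)$. For $z\in B(x,2r)\setminus\Omega$ we have $\phi(z)=0$, and so
\[
\fint_{B_x}\phi^2\lesssim\int_{B(x,2r)}|\phi\nabla\phi|(y)\,|y-z|^{1-n}dy.
\]
Integrate with respect to $\nu$. Since $|y-z|\ge\delta(y)$, this gives
\begin{equation}\label{eqn:L1}
\fint_{B_x}\phi^2\lesssim r^{-\gamma}\int_{B(x,2r)}|\phi\nabla\phi|\,\delta^{\gamma+1-n}.
\end{equation}
Multiply by $\delta(x)^{d-1-n}$ and integrate in $x$. If $|x-y|<2\delta(x)$, then $\delta(x)\gtrsim|x-y|+\delta(y)$. So the integral of $\delta(x)^{d-1-n-\gamma}$ over these $x$ is at most $C\delta(y)^{d-1-\gamma}$. We obtain $\int\phi^2\delta^{-2}w\lesssim\int|\phi\nabla\phi|\delta^{-1}w$, and hence \eqref{eqn:Hardy}.

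Now let $\phi\ge1$ on $B_x$. After truncation, we may assume that $0\le\phi\le1$. Put $e=r^{1-d}\int_{B(x,3r)}|\nabla\phi|^2w$. By \eqref{eqn:L1}, the inequality $\gamma>d-1$, and Lemma~\ref{lem:local},
\[
1\lesssim r^{1-d}\int_{B(x,2r)}|\phi\nabla\phi|\,\delta^{-1}w\lesssim e^{1/2}(e+1)^{1/2}.
\]
Thus $e\gtrsim1$, which is $(\mathrm{CD}_d)$.

For the last assertions, let $\xi\in\Gamma$ be nearest to $x$. If $d<1$, take $\gamma=0$ and the point mass at $\xi$. In the Ahlfors regular case, take $\gamma=d$ and the normalized restriction of $\sigma$ to $\Delta(\xi,\delta(x))$, and use \eqref{eqn:diam}.
\end{proof}

\begin{lem}\label{lem:Hardy}
If $(\mathrm{CD}_d)$ holds, then so does \eqref{eqn:Hardy}, and
\begin{equation}\label{eqn:Poincare}
\delta(x)^{d-1}\fint_{B_x}v^2\lesssim\int_{B(x,K\delta(x))}|\nabla v|^2w\qquad(x\in\Omega,\ v\in W_0).
\end{equation}
\end{lem}

\begin{proof}
By density it suffices to prove \eqref{eqn:Poincare} for $v\in C_c^\infty(\Omega)$. Let $\mu$ be the mean of $v$ on $B'=B(x,3\delta(x)/4)$. Let $\eta\in C_c^\infty(B')$ be a standard cutoff equal to $1$ on $B_x$. The function $v+\eta(\mu-v)$ equals $\mu$ on $B_x$. By Poincar\'e's inequality on $B'$, its energy in $B(x,K\delta(x))$ is controlled by that of $v$. So $(\mathrm{CD}_d)$ bounds $\delta(x)^{d-1}\mu^2$ by the right side of \eqref{eqn:Poincare}. Another use of Poincar\'e's inequality gives \eqref{eqn:Poincare}.

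For $M\ge1$ let
\[
\psi_x(y)=\min\Bigl(1,\Bigl(1+\frac1M\log\frac{2\delta(y)}{\delta(x)}\Bigr)_+\Bigr).
\]
Then $\psi_x=1$ on $B_x$ and $|\nabla\psi_x|\le1/(M\delta)$. Apply \eqref{eqn:Poincare} to $\psi_xv$, multiply by $\delta(x)^{-n}$, and integrate in $x$. A given point $y$ contributes on the right only for those $x$ with $|x-y|<K\delta(x)$ and $\delta(x)<2e^M\delta(y)$. For these $x$ we have $\delta(x)\gtrsim|x-y|+\delta(y)$, so the integral of $\delta(x)^{-n}$ over them is at most $CM$. Therefore
\[
\int v^2\delta^{-2}w\le CM\int|\nabla v|^2w+\frac CM\int v^2\delta^{-2}w.
\]
Taking $M$ large proves \eqref{eqn:Hardy}.
\end{proof}

\subsection{Decay at the boundary}

\begin{lem}\label{lem:decay}
Assume $(\mathrm{CD}_d)$ and put $K_1=K+2$. There is $c\in(0,1)$ such that $v(x)\le1-c$ whenever $v\in W_0$ satisfies $0\le v\le1$ and $Lv=0$ in $\Omega\cap B(x,K_1\delta(x))$. Consequently, $L$ and $L^*$ have positive boundary H\"older exponents.
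\end{lem}

\begin{proof}
We use Moser's logarithmic estimate. After truncation, $0\le v\le1$ in all of $\Omega$. Let $r=\delta(x)$, $h=1+\varepsilon-v$ and $\phi=\log((1+\varepsilon)/h)$, so that $\phi\in W_0$. Let $\eta$ equal $1$ on $B(x,Kr)$ and $0$ outside $B(x,(K+1)r)$, with $|\nabla\eta|\le1/r$. Test the equation with $\eta^2v/h$. Since $\nabla(v/h)=(1+\varepsilon)h^{-2}\nabla v$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:local} give
\[
\int\eta^2|\nabla\phi|^2w\lesssim\int v^2|\nabla\eta|^2w\lesssim r^{d-1},
\]
uniformly in $\varepsilon\in(0,1)$. By \eqref{eqn:Poincare}, $\fint_{B_x}\phi^2\lesssim1$, so $h\gtrsim1$ at some point of $B_x$. Harnack's inequality gives $h(x)\gtrsim1$. Now let $\varepsilon\to0$.

For $v$ as in Definition~\ref{dfn:exponent}, it follows that
$\sup_{B(\xi,t)}v\le(1-c)\sup_{B(\xi,(K_1+1)t)}v$
whenever $(K_1+1)t\le r$. Iteration gives a positive exponent. The same argument applies to $L^*$.
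\end{proof}

\section{The Poisson problem}\label{sec:Poisson}

Suppose that \eqref{eqn:Hardy} holds. Then for $H\in L^2(w)$, the Lax--Milgram lemma gives a unique $u=\Sol H\in W_0$ with $Lu=-\Div(wH)$. It also solves $Lu=h$ in $W_0$ for bounded, compactly supported $h$. Testing with $u_-$ shows that $u\ge0$ if $h\ge0$. Testing with $(\pm u-m)_+$ gives the following \emph{maximum principle}: if the data vanish outside a set $S$, then $\sup_\Omega|u|=\sup_S|u|$.

In the rest of this section and in the next, we assume $(\mathrm{CD}_d)$. We fix boundary H\"older exponents $\alpha$ and $\alpha^*$ of $L$ and $L^*$.

\subsection{The Green matrix}
For $Q\in\G$, let $z_Q,z_Q^*\in W_0$ be the solutions of
\[
Lz_Q=L^*z_Q^*=\ell(Q)^{d-1-n}\one_Q.
\]
They are nonnegative and continuous. Testing the equation with $z_Q$ and using \eqref{eqn:Hardy}, we get $\|z_Q\|_{W_0}^2\lesssim\ell(Q)^{d-1}$. Local boundedness then gives $\sup_Qz_Q\lesssim1$. By the maximum principle,
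\begin{equation}\label{eqn:zbound}
0\le z_Q\lesssim1\quad\text{in }\Omega.
\end{equation}
The same bounds hold for $z_Q^*$. Define
\[
g(R,Q)=\fint_Rz_Q,\qquad g^*(Q,R)=\fint_Qz_R^*,\qquad\tilde g=J^2+JgJ.
\]
Computing $\int A\nabla z_Q\cdot\nabla z_R^*$ in two ways shows that
\begin{equation}\label{eqn:symmetry}
\ell(R)^{d-1}g(R,Q)=\ell(Q)^{d-1}g^*(Q,R).
\end{equation}
Let $\rho(R,Q)=\ell(R)+\ell(Q)+\dist(R,Q)$.

\begin{lem}\label{lem:sums}
For all $j,k\in\mathbb Z$ and $t>0$,
\begin{align}
\sum_{Q\in\G_k,\ \rho(R,Q)\ge t}g(R,Q)&\lesssim\min(1,2^j/t)^\alpha&&(R\in\G_j),\label{eqn:row}\\
\sum_{R\in\G_j,\ \rho(R,Q)\ge t}g(R,Q)&\lesssim2^{(k-j)(d-1)}\min(1,2^k/t)^{\alpha^*}&&(Q\in\G_k).\label{eqn:column}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal F\subset\G_k$ be finite, let $V=\sum_{Q\in\mathcal F}z_Q$, and let $m=\sup V<\infty$. Take $x$ in a cube of $\mathcal F$. Boundedly many cubes of $\mathcal F$ meet $B(x,K_1\delta(x))$, and by \eqref{eqn:zbound} they contribute at most $C$ to $V(x)$. The sum over the other cubes is a solution in that ball, with values in $[0,m]$. By Lemma~\ref{lem:decay} it contributes at most $(1-c)m$. The maximum principle now gives $m\le C+(1-c)m$. Thus $V\lesssim1$, uniformly in $\mathcal F$ and $k$.

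This proves \eqref{eqn:row} for $t\le C2^j$. If $t>C2^j$ with $C$ large, then the cubes with $\rho(R,Q)\ge t$ miss $B(\xi_R,t/4)$. We may then apply Definition~\ref{dfn:exponent} in this ball to each finite sum $V$ over such cubes. Finally, \eqref{eqn:column} is \eqref{eqn:row} for $L^*$, by \eqref{eqn:symmetry}.
\end{proof}

We call $(s,p)$ \emph{admissible} if $T=g$ satisfies \eqref{eqn:blocks}. In that case $\tilde g$ is bounded on $\ell^{p,q}_s$ for every $q$.

\begin{prp}\label{prp:admissible}
If $(s,1/p)\in\Pent(\alpha,\alpha^*)$, then $(s,p)$ is admissible.
\end{prp}

\begin{proof}
Put $\lambda=2^{j-k}$. On the block $g_{jk}$ we have $\rho\ge2^k\max(1,\lambda)$. For $p\ge1$, Schur's test and Lemma~\ref{lem:sums} give
\[
m_{jk}(g;s,p)\lesssim\lambda^{1/p-s}\min(1,\lambda)^{\alpha(1-1/p)}\max(1,\lambda)^{-\alpha^*/p}.
\]
By \eqref{eqn:pentagon}, the exponent of $\lambda$ is positive for $\lambda<1$ and negative for $\lambda>1$.

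Let $p<1$ and $\theta=1/p-1$. Note that \eqref{eqn:pentagon} forces $D\theta<\alpha^*$. We have $\|g_{jk}\|_{\ell^p\to\ell^p}^p\le\sup_Q\sum_Rg(R,Q)^p$. Fix $Q\in\G_k$, and group the cubes $R\in\G_j$ according to $t\le2^{-k}\rho(R,Q)<2t$, where $t\ge\max(1,\lambda)$ is dyadic. By \eqref{eqn:count}, a group has at most $C(t/\lambda)^D$ members. H\"older's inequality and \eqref{eqn:column} give
\[
\sum_{R\in\G_j}g(R,Q)^p\lesssim\sum_t(t/\lambda)^{D(1-p)}\bigl(\lambda^{1-d}t^{-\alpha^*}\bigr)^p.
\]
Summing the geometric series, we obtain
\[
m_{jk}(g;s,p)\lesssim\lambda^{1-s+(d-D)\theta}\max(1,\lambda)^{D\theta-\alpha^*}.
\]
Again \eqref{eqn:pentagon} says that the exponent is positive for $\lambda<1$ and negative for $\lambda>1$.
\end{proof}

\subsection{Construction of solutions}

\begin{lem}\label{lem:onecube}
Let $p^-<\beta<p^+$, and let $H\in L^2\cap L^\beta$ vanish outside $Q\in\G$. Then for every $R\in\G$,
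\begin{align}
[\Sol H]_{R,\beta}&\lesssim\tilde g(R,Q)\,\ell(Q)\av H_{Q,\beta},\label{eqn:onecube}\\
\ell(Q)^{d-1}[z_R^*]_{Q,2}&\lesssim\ell(R)^{d-1}\tilde g(R,Q).\label{eqn:zstar}
\end{align}
\end{lem}

\begin{proof}
Put $u=\Sol H$. Suppose first that $R$ and $Q$ have a common neighbor, so that $\tilde g(R,Q)\ge1$. Then \eqref{eqn:zstar} follows from the energy bound on $z_R^*$.

For $\beta\ge2$, the energy estimate and \eqref{eqn:Meyers} give $\av{\nabla u}_{R,\beta}\lesssim\av H_{Q,\beta}$. For $\beta<2$ the same bound follows by duality from the bound for $L^*$ with exponent $\beta'$. Indeed, $\int w\Phi\cdot\nabla\Sol H=\int wH\cdot\nabla\Sol^*\Phi$, where $\Sol^*$ is the solution operator of $L^*$.

By Poincar\'e's inequality it remains to estimate the mean of $u$, which is given by
\[
\ell(R)^{d-1}\fint_Ru=\int wH\cdot\nabla z_R^*.
\]
Integrating in one coordinate direction, we can write $\ell(R)^{d-1-n}\one_R=-\Div(w\Phi)$ in $\frac32Q$, with $|\Phi|\lesssim1/\ell(R)$. The energy bound and \eqref{eqn:Meyers} give $\av{\nabla z_R^*}_{Q,\beta'}\lesssim1/\ell(R)$. This proves \eqref{eqn:onecube} in the first case.

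Now suppose that there is no common neighbor. Then \eqref{eqn:zstar} follows from \eqref{eqn:interior} and \eqref{eqn:symmetry}. Also $Lu=0$ in $\frac32R$, so $[u]_{R,\beta}\lesssim\sum_{R'}\fint_{R'}|u|$, where $R'$ runs over the neighbors of $R$. For each $R'$, let $z\in W_0$ solve $L^*z=\ell(R')^{d-1-n}\one_{R'}\sgn u$. Then $|z|\le z^*_{R'}$, and $L^*z=0$ in $\frac32Q$. By \eqref{eqn:interior} for $L^*$ with exponent $\beta'$, and then \eqref{eqn:symmetry},
\begin{align*}
\ell(R')^{d-1}\fint_{R'}|u|=\int wH\cdot\nabla z
&\lesssim\ell(Q)^d\av H_{Q,\beta}\av{z_{R'}^*}_{\frac32Q,1}\\
&\lesssim\ell(R')^{d-1}(gJ)(R',Q)\,\ell(Q)\av H_{Q,\beta}.
\end{align*}
Summing over $R'$ gives \eqref{eqn:onecube}.
\end{proof}

By \eqref{eqn:onecube}, $\Sol$ extends by continuity to all $L^\beta$ fields supported in one cube.

\begin{prp}\label{prp:exist}
Let $(s,p)$ be admissible, let $p^-<\beta<p^+$, and let $H\in L^{p,q}_{\beta,s}$. Then the series $\Sol H:=\sum_Q\Sol(\one_QH)$ converges in $W^{1,\beta}_{loc}(\Omega)$ to a solution of $Lu=-\Div(wH)$, and
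\[
\|\nabla\Sol H\|_{L^{p,q}_{\beta,s}}+\|\Sol H/\delta\|_{L^{p,q}_{\beta,s}}\lesssim\|H\|_{L^{p,q}_{\beta,s}}.
\]
\end{prp}

\begin{proof}
Let $h_Q=\ell(Q)\av H_{Q,\beta}$. By \eqref{eqn:onecube}, $\sum_Q[\Sol(\one_QH)]_{R,\beta}\lesssim(\tilde gh)_R$ for every $R$. The conclusion follows from \eqref{eqn:discrete} and the boundedness of $\tilde g$ on $\ell^{p,q}_s$.
\end{proof}

The sum $\Sol H$ does not depend on the parameters used to define it. It is the Lax--Milgram solution whenever $H\in L^2(w)$.

\subsection{Improving the boundary exponent}

\begin{lem}\label{lem:improve}
Suppose that $b\ge0$, $1-d+b>0$, and $g(R,Q)\lesssim(\ell(Q)/\ell(R))^b$ for all $R$ and $Q$. Then $1-d+b$ is a boundary H\"older exponent of $L^*$.
\end{lem}

\begin{proof}
By \eqref{eqn:interior} and \eqref{eqn:zbound}, we have $z_Q\lesssim(\ell(Q)/\delta)^b$ in $\Omega$. Let $v\in W_0$ satisfy $0\le v\le1$ and $L^*v=0$ in $\Omega\cap B(\xi,6r)$. Let $Q$ meet $B(\xi,r)$, so that $\frac32Q\subset B(\xi,2r)$. Let $\eta$ equal $1$ on $B(\xi,3r)$ and $0$ outside $B(\xi,4r)$, with $|\nabla\eta|\le1/r$. Test the equation of $z_Q$ with $\eta v$, and that of $v$ with $\eta z_Q$. This gives
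\[
\ell(Q)^{d-1}\fint_Qv=\int\bigl(vA\nabla z_Q\cdot\nabla\eta-z_QA\nabla\eta\cdot\nabla v\bigr).
\]
Apply Lemma~\ref{lem:local}, with $m$ large, to $v$ and $z_Q$ on $S=\{3r\le|x-\xi|\le4r\}$. It bounds the right side by $Cr^{d-1}(\ell(Q)/r)^b$. By Harnack's inequality, $\sup_Qv\lesssim(\ell(Q)/r)^{1-d+b}$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

Fix $R\in\G$ and write $z=\ell(R)^{1-d}z_R^*$. If $y\in W^{1,2}_{loc}(\Omega)$, and if the cutoff $\chi=\chi_\tau\eta_t$ of \eqref{eqn:cutoff} equals $1$ on $R$, then
\begin{equation}\label{eqn:represent}
\fint_Ry=\int\chi A\nabla y\cdot\nabla z+\int yA\nabla\chi\cdot\nabla z.
\end{equation}
By \eqref{eqn:zstar}, we have $\ell(Q)^{d-1}[z]_{Q,2}\lesssim\tilde g(R,Q)$ for all $Q$.

\begin{lem}\label{lem:PL}
Let $(s,p)$ be admissible. If $y\in W^{1,2}_{loc}(\Omega)$ is a nonnegative subsolution with $y/\delta\in L^{p,q}_{1,s}$, then $y=0$.
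\end{lem}

\begin{proof}
By \eqref{eqn:interior}, $([y]_{Q,2})_Q\in\ell^{p,q}_s$. So $\sum_Q\tilde g(R,Q)[y]_{Q,2}<\infty$. Since $\int A\nabla y\cdot\nabla(\chi z)\le0$, formula \eqref{eqn:represent} gives
\[
\fint_Ry\le\int\bigl(yA\nabla\chi\cdot\nabla z-zA\nabla y\cdot\nabla\chi\bigr)
\lesssim\sum_{Q\cap\supp\nabla\chi\ne\emptyset}\tilde g(R,Q)[y]_{Q,2}.
\]
The last sum tends to $0$ as $\tau\to0$ and $t\to\infty$.
\end{proof}

\subsection{Elliptic measure}
Let $s_0=\min(\alpha,1)/2$, so that $(s_0,\infty)$ is admissible. If $\phi\in C_c^\infty(\R^n)$, then $\nabla\phi\in L^{\infty,\infty}_{2,s_0}$. We may therefore define
\begin{equation}\label{eqn:P}
P\phi=\phi-\Sol(w^{-1}A\nabla\phi).
\end{equation}
Then $LP\phi=0$, and Proposition~\ref{prp:exist} gives
\begin{equation}\label{eqn:Pclose}
\fint_Q|P\phi-\phi|\lesssim\ell(Q)^{s_0}\sup_\Omega\delta^{1-s_0}|\nabla\phi|.
\end{equation}
If $\phi\ge0$, then $(P\phi)_-$ is a subsolution bounded by $|P\phi-\phi|$, so it vanishes by Lemma~\ref{lem:PL}. If $\phi$ vanishes near $\Gamma$, then $P\phi=0$. Hence there is a positive Radon measure $\omega_R$ on $\Gamma$ with $\int\phi\,d\omega_R=\fint_RP\phi$.

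\begin{lem}\label{lem:measure}
There are $M>1$ and functions $\phi_Q\in C_c^\infty(B(\xi_Q,2M\ell(Q)))$, $0\le\phi_Q\le1$, such that for all $R$ and $Q$,
\begin{equation}\label{eqn:dominate}
z_Q\lesssim P\phi_Q\ \text{ in }\Omega,\qquad\tilde g(R,Q)\lesssim\omega_R\bigl(\Delta(\xi_Q,C\ell(Q))\bigr).
\end{equation}
If $\kappa:=d-1+\alpha^*$ is positive, then $\omega_R$ vanishes on all sets of Hausdorff dimension less than $\kappa$.
\end{lem}

\begin{proof}
Choose $\phi_Q=1$ on $B(\xi_Q,M\ell(Q))$, with $|\nabla\phi_Q|\lesssim1/(M\ell(Q))$. For large $M$, \eqref{eqn:Pclose} gives $\fint_Q|P\phi_Q-1|\le CM^{-s_0}\le1/2$. By Harnack's inequality and \eqref{eqn:zbound}, $z_Q\le CP\phi_Q$ on $\frac32Q$. So $(z_Q-CP\phi_Q)_+$ is a subsolution in $\Omega$, and it is bounded by $z_Q\in W_0$. It vanishes by Lemma~\ref{lem:PL} with $s=1/2$ and $p=q=2$. This is the first inequality in \eqref{eqn:dominate}. The second follows from it and from $\fint_QP\phi_Q\ge1/2$, because a nonnegative solution has comparable averages on neighboring cubes.

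Let $\xi\in\Gamma$ and $r\le\ell(R)$. Take a standard cutoff $\phi$ that equals $1$ on $B(\xi,r)$ and is supported in $B(\xi,2r)$. It vanishes on $R$, so \eqref{eqn:onecube} gives
\[
\omega_R(\Delta(\xi,r))\le\fint_RP\phi\lesssim\sum_{Q\cap B(\xi,2r)\ne\emptyset}\frac{\ell(Q)}r\,\tilde g(R,Q).
\]
For the cubes with $\ell(Q)\le\varepsilon r$ we use \eqref{eqn:dominate}; the balls appearing there have bounded overlap in each generation. There are at most $C_\varepsilon$ other cubes. For them we use $\tilde g(R,Q)\lesssim(\ell(Q)/\ell(R))^\kappa$, which follows from \eqref{eqn:column}. Thus, with $C_1>1$ independent of $\varepsilon$,
\[
\omega_R(\Delta(\xi,r))\le C_1\varepsilon\,\omega_R(\Delta(\xi,C_1r))+C_\varepsilon(r/\ell(R))^\kappa.
\]
Choose $\varepsilon$ with $C_1^{1+\kappa}\varepsilon\le1/2$ and iterate. We get
\[
\limsup_{r\to0}r^{-\kappa}\omega_R(\Delta(\xi,r))\le2C_\varepsilon\ell(R)^{-\kappa}\quad\text{for every }\xi\in\Gamma.
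\]
A Radon measure with bounded upper $\kappa$-density vanishes on $\mathcal H^\kappa$-null sets \cite[Theorem~6.9]{Mat95}.
\end{proof}

\subsection{Solutions with zero boundary values}

\begin{prp}\label{prp:unique}
Let $(s,p)$ be admissible and let $\beta>p^-$. Suppose that $Lu=0$ and $\nabla u\in L^{p,q}_{\beta,s}$. Suppose also that, for every $R\in\G$, $u$ has nontangential limit $0$ at $\omega_R$-almost every point. Then $u=0$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:veryweak}, $u\in W^{1,2}_{loc}$. By \eqref{eqn:interior} and Poincar\'e's inequality, the sequence $b_Q=\ell(Q)\av{\nabla u}_{Q,2}$ lies in $\ell^{p,q}_s$. Apply \eqref{eqn:represent} to $y=\min(|u|,m)$. Since $\int_Q|\nabla z|w\lesssim\ell(Q)\tilde g(R,Q)$, we find that
\[
\fint_Ry\lesssim(\tilde gb)_R
+\sum_{\substack{\ell(Q)\approx\tau\\Q\cap B(\xi_0,2t)\ne\emptyset}}\tilde g(R,Q)\sup_Qy
+m\sum_{Q\cap\supp\nabla\eta_t\ne\emptyset}\frac{\ell(Q)}t\,\tilde g(R,Q).
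\]
By \eqref{eqn:dominate}, the middle sum is at most a constant times
\[
\int\sum_{\substack{\ell(Q)\approx\tau\\Q\cap B(\xi_0,2t)\ne\emptyset}}\Bigl(\sup_Qy\Bigr)\one_{\Delta(\xi_Q,C\ell(Q))}\,d\omega_R.
\]
For fixed $t$, the integrand is bounded by $Cm$ and is supported in a fixed ball. By \eqref{eqn:interior}, it tends to $0$ as $\tau\to0$ at each point where $u$ has nontangential limit $0$. So the middle sum tends to $0$ with $\tau$.

For large $t$, the cubes in the last sum satisfy $\ell(Q)\lesssim t\lesssim\rho(R,Q)$. Applying \eqref{eqn:row} in each generation bounds that sum by $C(\ell(R)/t)^\alpha$.

Let $\tau\to0$, then $t\to\infty$, and then $m\to\infty$. We conclude that $\fint_R|u|\lesssim(\tilde gb)_R$ for every $R$. Hence $u/\delta\in L^{p,q}_{1,s}$, and Lemma~\ref{lem:PL} applied to $|u|$ gives $u=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

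\subsection{Capacity density implies well posedness}\label{sec:suff}
We prove that (a) implies (b) in Theorem~\ref{thm:main}. Positive exponents $\alpha$ and $\alpha^*$ exist by Lemma~\ref{lem:decay}. By Proposition~\ref{prp:admissible}, every point of $\Pent(\alpha,\alpha^*)$ is admissible. Given $f$ and $H$, put
\[
u=Ef+\Sol(H-w^{-1}A\nabla Ef).
\]
By Lemma~\ref{lem:ext} and Proposition~\ref{prp:exist}, $u$ solves the equation and satisfies \eqref{eqn:estimate}. By Lemma~\ref{lem:qe}, $u=f$ quasi-everywhere.

The difference of two solutions has nontangential limit $0$ outside a negligible set $Z$. If $Z$ is nonempty, then $p<\infty$, and \eqref{eqn:pentagon} gives
\[
0\le\dim_HZ\le d-sp<\min(1,p)\,\kappa.
\]
So $\kappa>0$ and $\dim_HZ<\kappa$. By Lemma~\ref{lem:measure}, $\omega_R(Z)=0$ for all $R$. Proposition~\ref{prp:unique} now gives uniqueness.

Clearly (b) implies (c). The last sentence of the theorem follows from Proposition~\ref{prp:content} and from Lemma~\ref{lem:improve} with $b=0$, applied to $L$ and to $L^*$.

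\subsection{Well posedness implies capacity density}
We prove that (c) implies (a). By Proposition~\ref{prp:content} we may assume that $d\ge1$. Write $L^p_s=L^{p,p}_{2,s}$, and let $X^p_s$ be the space with norm $\|\nabla v\|_{L^p_s}+\|v/\delta\|_{L^p_s}$.

By Lemma~\ref{lem:qe}, the elements of $X^p_s$ vanish quasi-everywhere. So at each point covered by (c),
\begin{equation}\label{eqn:apriori}
\|v\|_{X^p_s}\le C_{s,p}\|H\|_{L^p_s}\quad\text{whenever $v\in X^p_s$ and $Lv=-\Div(wH)$.}
\end{equation}
In particular $\|\phi/\delta\|_{L^p_s}\lesssim\|\nabla\phi\|_{L^p_s}$ for $\phi\in C_c^\infty(\Omega)$. For $s=1/2$ and $p=2$ this is \eqref{eqn:Hardy}. So the Lax--Milgram operator $\Sol$ and the maximum principle are available.

Fix $p\ge n+1$ with $d<a(p-1)$, and let $I=[1/p,(d+1)/p]$. For $s\in I$, both $(s,1/p)$ and $(1-s,1/p')$ lie in $\Pent(a,a)$.

\emph{Step 1: scalar data.} By \eqref{eqn:discrete}, $L^p_s$ is the dual of $L^{p'}_{1-s}$ under the pairing $\int FGw$. Let $h\in L^p_s$ be scalar. The Hardy inequality at $(1-s,1/p')$ gives
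\[
\Bigl|\int h\phi\,\delta^{-1}w\Bigr|\lesssim\|h\|_{L^p_s}\|\nabla\phi\|_{L^{p'}_{1-s}}\qquad(\phi\in C_c^\infty(\Omega)).
\]
By the Hahn--Banach theorem, $wh/\delta=-\Div(wH')$ for some $H'$ with $\|H'\|_{L^p_s}\lesssim\|h\|_{L^p_s}$. So for $s\in I$ we may add a term $wh/\delta$ to the equation in \eqref{eqn:apriori}, at the cost of $C\|h\|_{L^p_s}$.

\emph{Step 2: the solutions are the variational ones.} Let $H$ be bounded with compact support in $\Omega$. For $s\in I$, let $u_s\in X^p_s$ be the solution given by (c). We claim that $u_s=\Sol H$.

The function $\Sol H$ is locally bounded, and hence bounded by the maximum principle. By \eqref{eqn:interior}, the numbers $[\Sol H]_{Q,2}$ are bounded. Also $\sum_Q[\Sol H]_{Q,2}^2\ell(Q)^{d-1}<\infty$, so the same sum with $p$th powers is finite. Thus $\Sol H\in X^p_{1/p}$, and $u_{1/p}=\Sol H$ by uniqueness.

It remains to show that $s\mapsto u_s$ is locally constant. We conjugate by a weight, in the manner of Agmon. Fix $s$, and let $u=u_s$ and $\psi=\min(\delta^{-\varepsilon},m)$, where $|\varepsilon|\le1$. Then $|\nabla\psi|\le|\varepsilon|\psi/\delta$, so $\psi u\in X^p_s$. Moreover,
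\[
L(\psi u)=-\Div(\psi wH+uA\nabla\psi)+(wH-A\nabla u)\cdot\nabla\psi.
\]
By Step 1,
\[
\|\psi u\|_{X^p_s}\le C\|\psi H\|_{L^p_s}+C|\varepsilon|\,\|\psi u\|_{X^p_s},
\]
with $C$ independent of $m$ and $\varepsilon$. For small $|\varepsilon|$, absorb the last term and let $m\to\infty$. This shows that $u\in X^p_{s+\varepsilon}$. If $s+\varepsilon\in I$, uniqueness gives $u_{s+\varepsilon}=u_s$. The claim follows.

At $s=(d+1)/p$ we conclude that, for all bounded compactly supported $H$,
\begin{equation}\label{eqn:super}
\sum_Q\av{\Sol H}_{Q,2}^p\,\ell(Q)^{-1}\lesssim\sum_Q\av H_{Q,2}^p\,\ell(Q)^{p-1}.
\end{equation}

\emph{Step 3: the capacity bound.} Let $x\in R\in\G$ and $r=\delta(x)$. Let $\phi$ be as in Definition~\ref{dfn:CD}, truncated so that $0\le\phi\le1$. For $K\ge2$, let $\eta$ equal $1$ on $B(x,Kr/2)$ and $0$ outside $B(x,Kr)$, with $0\le\eta\le1$ and $|\nabla\eta|\le2/(Kr)$. Then
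\[
\eta\phi=\Sol H_1+\Sol H_2,\quad\text{where } wH_1=\eta A\nabla\phi\text{ and }wH_2=\phi A\nabla\eta.
\]
The cubes meeting $B(x,Kr)$ are disjoint and lie in $B(x,3Kr)$. Since $p-1\ge n$, the bound \eqref{eqn:super} gives
\[
r^{-1}\av{\Sol H_2}_{R,2}^p\lesssim\frac1{Kr}\sum_{Q\cap B(x,Kr)\ne\emptyset}\Bigl(\frac{\ell(Q)}{Kr}\Bigr)^{p-1}\lesssim\frac1{Kr},
\]
with constants independent of $K$. So we can fix $K$, independently of $x$ and $\phi$, such that $\av{\Sol H_2}_{R,2}\le1/2$. Since $\eta\phi=1$ on $R$, we have $\av{\Sol H_1}_{R,2}\ge1/2$. By \eqref{eqn:Hardy} and the energy estimate,
\[
r^{d-1}\lesssim\int|\Sol H_1|^2\delta^{-2}w\lesssim\int|H_1|^2w\lesssim\int_{B(x,Kr)}|\nabla\phi|^2w.
\]
This is $(\mathrm{CD}_d)$, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Ahlfors regular boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:Ahlfors}]
Proposition~\ref{prp:content} gives $(\mathrm{CD}_d)$. Since $D=d$ and $\alpha,\alpha^*\le1$, the points of the pentagon satisfy \eqref{eqn:srange} and $s<1$. So (i) follows from \eqref{eqn:estimate} and Lemma~\ref{lem:ae}. For (ii), let $v$ be the difference of two solutions. Lemma~\ref{lem:aeHardy} gives $v/\delta\in L^{p,q}_{1,s}$. Lemmas~\ref{lem:veryweak} and~\ref{lem:PL} then give $|v|=0$.

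For (iii) we hide the $d$-dimensional part of the boundary behind a flat piece. Similar devices produce counterexamples to weighted Hardy inequalities; see \cite{KL09}. Let $\mathcal C\subset[0,1]^n$ be the product of $n$ copies of a self-similar Cantor set of dimension $d/n$. It is $d$-Ahlfors regular. Consider all cubes $I\times[-2\ell(I),-\ell(I)]$, where $I$ is a dyadic cube of $\R^{n-1}$ contained in $\{x_1\ge0\}$. Place a similar copy $\mathcal C_I$ of $\mathcal C$ in the concentric cube of half the side. Set
\[
\Pi=\{x_n=0,\ x_1\ge0\},\qquad\Gamma=\Pi\cup\bigcup_I\mathcal C_I,\qquad\Omega=\R^n\setminus\Gamma.
\]
The set $\Gamma$ is closed, unbounded and nowhere dense, so $\partial\Omega=\Gamma$. Also $\mathcal H^d(\Pi)=0$.

A ball of radius $r$ meets at most $C(r/\ell)^{n-1}$ of the cubes of each side $\ell\le r$, and boundedly many larger ones. Since $d>n-1$, its intersection with $\Gamma$ has measure at most $Cr^d$. If the ball is centered on $\Gamma$, then either its center lies in some $\mathcal C_I$ with $\ell(I)\gtrsim r$, or it contains some $\mathcal C_I$ with $\ell(I)\approx r$. So $\Gamma$ is $d$-Ahlfors regular.

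The complement of the union of $\Pi$ and the disjoint closed half-size cubes is connected. Each point of $\Omega$ in one of those cubes can leave it along a coordinate line that misses $\mathcal C_I$. So $\Omega$ is connected.

Let $\zeta\in C_c^\infty(B(2e_1,1))$ equal $1$ near $2e_1$, and let $F=\zeta\one_{\{x_n>0\}}$. Then $F$ is smooth in $\Omega$, and $\Tr F=0$ on $\Gamma\setminus\Pi$. On the support of $F$ we have $\delta=x_n$ and $|\nabla F|\lesssim1$. This support meets at most $C2^{-k(n-1)}$ cubes of $\G_k$, and none for $k>0$. Since $d>n-1$ and $s<1$, it follows that $\nabla F\in L^{p,q}_{\beta,s}\cap L^2(w)$.

Put $u=F-\Sol(w^{-1}A\nabla F)$. By Proposition~\ref{prp:exist} and Lemma~\ref{lem:ae}, we have $Lu=0$, $\nabla u\in L^{p,q}_{\beta,s}$, and $\Tr u=0$ $\sigma$-almost everywhere. But $\Sol(w^{-1}A\nabla F)\in W_0$, whereas $F\notin W_0$ because $\int_0^1t^{d-1-n}dt=\infty$. Hence $u\ne0$.
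\end{proof}

\subsection{Extrapolation}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
Suppose that $L$ satisfies $(D_{q_0})$. Let $h\ge0$ be a finitely supported sequence on $\G_k$, and let $\phi=\sum h_Q\phi_Q$. By \eqref{eqn:dominate} and Harnack's inequality,
\[
(gh)_R\lesssim P\phi(x_R)\le N(P\phi)\quad\text{on }\Gamma\cap B(x_R,(1+a)\delta(x_R)).
\]
For $R\in\G_j$ these sets have measure comparable to $2^{jd}$, and they have bounded overlap. The supports of the $\phi_Q$, $Q\in\G_k$, also have bounded overlap. Therefore
\[
2^{jd}\sum_{R\in\G_j}(gh)_R^{q_0}\lesssim\|\phi\|_{L^{q_0}(\sigma)}^{q_0}\lesssim2^{kd}\sum_Qh_Q^{q_0}.
\]
That is, $m_{jk}(g;0,q_0)\lesssim1$. In particular $g(R,Q)\lesssim(\ell(Q)/\ell(R))^{d/q_0}$, and Lemma~\ref{lem:improve} gives the asserted exponent of $L^*$. The same use of Harnack's inequality gives $\int\phi\,d\omega_R\le C_R\|\phi\|_{L^{q_0}(\sigma)}$ for all nonnegative $\phi\in C_c^\infty(\R^n)$. So $\omega_R\ll\sigma$.

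If $L^*$ satisfies $(D_{q_0^*})$, we argue in the same way for $g^*$. By \eqref{eqn:symmetry}, we have $m_{jk}(g;s,p)=m_{kj}(g^*;1-s,p')$ for $p\ge1$. So $m_{jk}(g;1,(q_0^*)')\lesssim1$.

By the Riesz--Thorin theorem, $m_{jk}(g;s,p)$ is a log-convex function of $(s,1/p)$ for $p\ge1$. Hence it is bounded in $j$ and $k$ at every point of the convex hull in the statement. Each interior point of the hull is a proper convex combination of $(1/2,1/2)$, where \eqref{eqn:blocks} holds, and another point of the hull. So each interior point is admissible. It also satisfies $0<s<1$ and $1<p<\infty$.

Existence follows as in Section~\ref{sec:suff}. For uniqueness we need negligible sets to be $\omega_R$-null. If $L$ satisfies $(D_{q_0})$, this holds because $d-sp<d$ and $\omega_R\ll\sigma$. If only the point $(1,1-1/q_0^*)$ was added, then the hull still satisfies $s>(1-\alpha^*)/p$, and Lemma~\ref{lem:measure} applies. Finally, the proofs of Theorem~\ref{thm:Ahlfors}(i)--(ii) used only admissibility and \eqref{eqn:srange}.
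\end{proof}

\begin{rmk}\label{rmk:compare}
Assume the hypotheses of \cite{BMPb}. The functions $v$ in Definition~\ref{dfn:exponent} have zero trace on $\Delta(\xi,r)$, by Lemma~\ref{lem:decay}. By \eqref{eqn:diam}, they vanish identically if $r>\diam\Gamma$. So the boundary De Giorgi--Nash exponents of \cite{BMPb} are boundary H\"older exponents in our sense. The function $P\phi$ has finite energy and trace $\phi$, so the $L^q$ hypothesis of that paper implies $(D_q)$. By Lemma~\ref{lem:Besov}, the data allowed there are allowed here. Thus the case $q=p$ of our theorems gives both main theorems of \cite{BMPb}, with all of the lower bounds on exponents stated there.
\end{rmk}

\begin{rmk}
The hypothesis that $\R^n\setminus\Omega$ be unbounded is necessary for well posedness in the sense of Theorem~\ref{thm:main} when $d\ge1$. Indeed, suppose that $\R^n\setminus\Omega\subset B(0,1)$, and let $|x|=r\to\infty$. Choose $\phi$ to increase logarithmically from $0$ on $\{|y|=2\}$ to $1$ on $\{|y|=\sqrt r\}$, and to remain equal to $1$ in the rest of $B(x,K\delta(x))$. Its energy in that ball is at most $C(\log r)^{-2}\int_2^{\sqrt r}t^{d-2}dt=o(r^{d-1})$. So $(\mathrm{CD}_d)$ fails.
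\end{rmk}

\end{document}
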